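\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{Creating tilings from labeled polytopes: Danzer's problem is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Danzer asked which convex $d$-polytopes admit a locally finite, face-to-face tiling of $\R^d$ by combinatorially equivalent convex polytopes. Examples and obstructions are known, but no general test. We show that for each $d\geq 4$ the problem is undecidable. Those of our polytopes that tile do so layer by layer, with new tiles glued onto fans in a boundary sphere. In the remaining case of the reduction, there is a face of dimension $d-3$ that cannot be surrounded.
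\end{abstract}

\maketitle

\section{Introduction}

In the mid-1970s, Danzer posed the following problem \cite{DGS,Survey}. Given a convex $d$-polytope $P$, is there a locally finite, face-to-face tiling of $\R^d$ by convex polytopes that are all combinatorially equivalent to $P$? The tiles may differ in shape and size, and in the plane the answer is always yes. In higher dimensions the answer depends on $P$.

Progress has come one family at a time. Gr\"unbaum, Mani-Levitska and Shephard showed that every simplicial $3$-polytope tiles \cite{GMS}. Schulte showed that $P$ tiles if some $(d+1)$-polytope has all of its facets equivalent to $P$. He also found many polytopes that do not tile, including the cuboctahedron and the cross-polytopes of dimension at least $7$ \cite{Nontiles}, and Kalai ruled out the $5$-dimensional cross-polytope \cite{Kalai}. Schulte's survey \cite{Survey} describes these results and lists cases that resist them.

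Our goal is to show that these results cannot be completed to an effective criterion. We prove that, for each fixed $d\geq4$, no algorithm can tell from the face lattice of $P$ whether $P$ tiles (Theorem \ref{Main}). As far as we know, this is the first undecidability result for Danzer's problem.

For rigid tiles, undecidability goes back to Berger \cite{Berger}, and Greenfeld and Tao have proved it for a single non-convex translational tile when the dimension is part of the input \cite{GT}. Their computations run on a grid. One difficulty in our setting is that there is no grid: a facet can always be matched with a mirror image of itself, and any number of tiles may gather around a ridge. We therefore run the computation on the $2$-sphere that links a single face of dimension $d-3$, where Euler's formula limits the irregularities. As in Wang's work \cite{Wang}, the computation starts from a seed tile.

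This leaves the task of filling all of space once that face can be surrounded. Here we use the method by which Rushton builds universal covers from polyhedra with identifications \cite{Rushton}. He adds polyhedra in layers and keeps track only of the boundary sphere. A local condition ensures that each new polyhedron is glued onto a fan of faces, so that finitely many kinds of replacement suffice to continue forever. We carry this out with convex polytopes in $\R^d$, and only two kinds of replacement are needed. Schulte also used growing star-shaped patches, for tilings of $\R^3$ that are not face-to-face \cite{Three}.

We start by turning a Turing machine into a problem about labeled planar graphs. We then build a polytope that encodes these graphs. Finally, we explain how to turn a single labeled triangulation of the sphere into a tiling of $\R^d$.

\section{Preliminaries}

We fix $d\geq 4$ and put $m=d-2$. All polytopes are convex, and $O$ is the origin of $\R^d$.

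\begin{defi}
A \textbf{tiling} is a locally finite set of $d$-polytopes, called \textbf{tiles}, that cover $\R^d$, any two of which meet in a common proper face (possibly empty). A polytope $P$ is a \textbf{prototile} if there is a tiling in which every tile is combinatorially equivalent to $P$.
\end{defi}

For $x\in\R^d$ we write $\hat x=(x,1)$, and we identify a $d$-polytope with the cone over it in $\R^{d+1}$. We use the language of polytopes for any pointed cone of dimension $d+1$, so that a vertex is a generator of an extreme ray. If a linear isomorphism gives every vertex a positive last coordinate, the image is a polytope in $\R^d$, called a \textbf{projective copy}.

We need two standard facts. By Steinitz's theorem, every simplicial triangulation of $S^2$ is dual to a simple $3$-polytope \cite{Ziegler}. Next, suppose that $X$ and $Y$ each have a chosen facet which is a simplex, and that the vertices of these facets are matched. Then a projective copy of $Y$ can be glued to $X$ along these facets so that the union is a polytope whose facets are exactly the remaining facets of $X$ and $Y$. This is their \textbf{connected sum} \cite{RG,Ziegler}.

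\begin{defi}
A \textbf{type} is a cyclic sequence of at least three positive integers, called \textbf{labels}, considered up to reversal. A \textbf{kit} is a finite set of types. If $\K$ is a kit, a \textbf{$\K$-graph} is a finite, nonempty, connected graph in $S^2$, without loops or multiple edges, whose edges are labeled so that the labels around each vertex form a type in $\K$.
\end{defi}

\begin{defi}
A \textbf{patch} $B$ is a finite set of $d$-polytopes in $\R^d$, any two of which meet in a common proper face. Its union is denoted $|B|$. A facet is \textbf{exposed} if it lies in only one tile. The \textbf{fan} at a boundary face $G$ is the set of exposed facets containing $G$.

A facet of a polytope is \textbf{outer} if $O$ strictly satisfies its defining inequality. A patch is \textbf{star-shaped} if $O$ is interior to $|B|$ and every exposed facet is outer. It is \textbf{narrow} if any two points of one exposed facet subtend an angle less than $\pi/3$ at $O$.
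\end{defi}

\begin{lem}\label{Ray}
If $B$ is star-shaped, then each ray from $O$ meets the boundary of $|B|$ exactly once.
\end{lem}

\begin{proof}
The boundary is the union of the exposed facets, so each ray meets it in finitely many points. A generic ray leaves $|B|$ at each of these points, so it has only one. Taking limits, $|B|$ contains the segment from $O$ to each of its points. Hence every point of a ray that precedes an interior point is interior. Two boundary points on one ray would therefore have only boundary points between them, which is impossible.
\end{proof}

\section{Existence of labeled graphs}

\begin{thm}\label{Graphs}
There is an algorithm that assigns a kit $\K$ to each Turing machine, with the following properties. If the machine halts on the blank tape, then some $\K$-graph is a triangulation of $S^2$. If it does not halt, then there is no $\K$-graph.
\end{thm}

\begin{proof}
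We may assume that the machine has a one-way tape, never moves off the left end, and returns to the first square and erases it before halting. The usual encoding gives a finite alphabet $\Sigma$, a blank symbol $\square$, symbols $c_0\neq h$, and a map $f:\Sigma^3\to\Sigma$ with the following property. Let $Q=\{(r,j)\in\Z^2: 0\leq j\leq r\}$. Put $c(0,0)=c_0$, put $c(r,j)=\square$ outside $Q$, and at the other points of $Q$ put
\[
c(r+1,j)=f\big(c(r,j-1),\,c(r,j),\,c(r,j+1)\big).
\]
Then the machine halts if and only if $c(r,0)=h$ for some $r$. We triangulate $Q$ by edges in the directions $(0,1)$, $(1,0)$ and $(1,1)$.

\medskip
\textbf{The kit.}
A \textbf{running state} is a tuple $(\bar r,\bar j,S,c)$, where $\bar r,\bar j\in\Z/3$, $S\subseteq\{\Lf,\Rt\}$ and $c\in\Sigma$. Its \textbf{color} is $\bar r+\bar j$. There is also one \textbf{idle state} of each color in $\Z/3$. For $(r,j)\in Q$, let $s(r,j)$ be the running state with residues $r,j$ and symbol $c(r,j)$, where $\Lf\in S$ exactly when $j=0$, and $\Rt\in S$ exactly when $j=r$.

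A \textbf{pattern} is a central state together with a cyclic list of states. An idle state of color $\gamma$ may be given any list of six states whose colors alternate between $\gamma+1$ and $\gamma+2$. The list of a running state $(\bar r,\bar j,S,c)$ is indexed by the following \textbf{offsets}:
\[
\begin{array}{c|l}
S&\text{offsets in cyclic order}\\ \hline
\emptyset&(-1,0),\ (0,1),\ (1,1),\ (1,0),\ (0,-1),\ (-1,-1)\\
\{\Lf\}&(-1,0),\ (0,1),\ (1,1),\ (1,0),\ (1,1),\ (0,1)\\
\{\Rt\}&(-1,-1),\ (0,-1),\ (1,0),\ (1,1),\ (1,0),\ (0,-1)\\
\{\Lf,\Rt\}&(1,0),\ (1,1),\ (1,0),\ (1,1)
\end{array}
\]
These are the directions of the edges at a point of $Q$, after $Q$ has been reflected across its sides. The states at the offsets $(1,0)$ and $(1,1)$ are the \textbf{children}. We allow every list that obeys these rules.
\begin{enumerate}
\item Equal offsets have equal states. The state at the offset $(p,q)$ has color $\bar r+\bar j+p+q$. If it is running, its residues are $\bar r+p$ and $\bar j+q$. Only children may be idle.
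\item The children are both running or both idle. If $\Lf\in S$ and $c\neq h$, they are running.
\item Suppose that the children are running. The child at $(1,0)$ has set $S\cap\{\Lf\}$ and symbol $f(c_-,c,c_+)$. Here $c_\pm$ is the symbol at the offset $(0,\pm1)$, or $\square$ if that offset does not occur. The child at $(1,1)$ has set $S\cap\{\Rt\}$, and if $\Rt\in S$ its symbol is $f(c,\square,\square)$.
\item If $S=\{\Lf,\Rt\}$, the central state is $s(0,0)$.
\end{enumerate}
In every pattern, the listed colors alternate between the two colors other than that of the center.

Number the unordered pairs of states of different colors, and use these numbers as labels. A pattern with center $s$ and list $s_1,s_2,\dots$ gives the type $\{s,s_1\},\{s,s_2\},\dots$. Let $\K$ be the set of these types.

\medskip
\textbf{Case I: The machine halts.}

Suppose that $c(k,0)=h$. Consider the triangle of nonnegative integer points $(x,y,z)$ with $x+y+z=3k+3$. If $y+z\leq k$, give the point the state $s(y+z,z)$. Do the same near the other two corners by permuting the coordinates cyclically. Give each remaining point the idle state of color $y+2z$. The residue of $y+2z$ is invariant under cyclic permutations, so it is the color of every point, and it colors the triangular grid properly.

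Reflecting in the coordinate planes gives a triangulation of the surface of an octahedron. The three running regions of the triangle are not adjacent, so each vertex and its neighbors form a pattern. Label each edge by the states of its ends. This is the required $\K$-graph.

\medskip
\textbf{Case II: The machine does not halt.}

Suppose that $H$ is a $\K$-graph, and choose at each vertex a pattern that produces its labels. Call a vertex an \textbf{apex} if its state has $S=\{\Lf,\Rt\}$. Apexes have degree $4$, and all other vertices have degree $6$. Let $a$ be the number of apexes. Every face $F$ of $H$ has $|F|\geq3$ sides, and Euler's formula gives
\begin{equation}\label{Euler}
a=6+\sum_F(|F|-3).
\end{equation}

The state that a vertex lists for an edge need not be the state at the other end, since two vertices with the same state can be joined as mirror images. However, this cannot happen on a triangular face. Indeed, consecutive labels at a vertex involve different pairs of colors. So the edges of a triangular face involve all three pairs, and the color of each vertex is the color common to its two edges. The three vertices thus have different states, and each label is the pair of states at the ends of its edge.

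Fix one of the four corners at an apex. We will try to lay the triangles of $Q$ onto faces of $H$, starting at this corner. The triangles are
\begin{align*}
U(r,j)&=\{(r,j),(r+1,j),(r+1,j+1)\},&&0\leq j\leq r,\\
D(r,j)&=\{(r,j),(r,j+1),(r+1,j+1)\},&&0\leq j<r.
\end{align*}
We take them in order of increasing $r$. For each $r$ we take the $D(r,j)$ in order of increasing $j$, and then the $U(r,j)$. Every triangle but $U(0,0)$ has a \textbf{predecessor}. That of $D(r,j)$ is $U(r-1,j)$. That of $U(r,j)$ is $D(r,j-1)$ if $j\geq1$, and $D(r,0)$ if $j=0$. The edge shared with the predecessor is the \textbf{entrance}.

We send $U(0,0)$ to the face containing the chosen corner. We regard this face as entered through the side that follows the corner clockwise. Each later triangle is sent to the face on the far side of its entrance. We stop when we enter a face that is not a triangle, and we call the side through which we entered it the \textbf{last side} of the corner.

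We claim that, until we stop, each point $(r,j)$ is sent to a single vertex of $H$, and that this vertex has state $s(r,j)$. For $U(0,0)$ this follows from rules (2)--(4). We continue by induction. The six offsets are distinct modulo $3$, so the edges already laid have the same offsets in $H$ as in $Q$. By the table, the edges reached by crossing an entrance also have the correct offsets at its two ends.

For $D(r,j)$, the third vertex is the $(1,1)$-child of $(r,j)$ and the $(1,0)$-child of $(r,j+1)$. The children of $(r,j)$ are running by rule (2). If $j=0$, this is because $c(r,0)\neq h$. If $j>0$, it is because one of them was found to be running in $D(r,j-1)$. So the children of $(r,j+1)$ are running as well. The horizontal edges at $(r,j+1)$ lie on triangles already laid, so rule (3) gives the third vertex the state $s(r+1,j+1)$.

For $U(r,j)$ with $0<j<r$, the third vertex is reached along the unique edge at $(r,j)$ with offset $(1,1)$. It is therefore the vertex already assigned to $(r+1,j+1)$. For $U(r,0)$ and $U(r,r)$, the third vertex is a new running child, and rule (3) gives it the correct state. This proves the claim.

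Now suppose that two triangles, laid from the same corner or from different corners, land on the same face. Their vertices have the same states. These states determine whether a triangle is $U(0,0)$, whether it is a $U$ or a $D$, and which edge is its entrance. So either both triangles are $U(0,0)$, or they are translates with corresponding entrances whose predecessors also land on a common face. By induction, they are the same triangle of $Q$, laid from the same corner. Since $H$ is finite, it follows that every corner at an apex has a last side.

Different corners have different last sides. A corner that stops at $U(0,0)$ is determined by its last side, and this side has an apex as an endpoint. Any other last side has no apex as an endpoint. The face opposite to it is then a triangle laid from the corner in question, and we have just seen that this determines the corner.

Thus $H$ has at least $4a$ sides on faces that are not triangles. By \eqref{Euler},
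\[
4a\ \leq\sum_{|F|\geq4}|F|\ \leq\ 4\sum_F(|F|-3)=4a-24,
\]
which is a contradiction.
\end{proof}

\section{Forming polytopes from kits}

We now build a single polytope $P(\K)$ for each kit $\K$. Each type will be the arrangement of facets around a face of dimension $d-3$, and each label will be the combinatorial type of one of these facets. Almost all other features of $P(\K)$ will be simplicial.

\medskip
\textbf{The facets.}
Let $\ell\geq1$ be a label, and put $N=2m+\ell$. Let $\rho$ be a $(d-2)$-simplex with vertices $z_2,\dots,z_m,g,g'$. To \textbf{star} a simplex is to subdivide it from a new vertex, which we take to be the sum of its vertices. For $i=m+1,\dots,N$ in turn, star the simplex $\{z_{i-m+1},\dots,z_{i-1},g,g'\}$ and call the new vertex $z_i$. Finish by starring
\[
\{z_{N-m+1},\dots,z_N,g\}\quad\text{and}\quad\{z_{N-m+1},\dots,z_N,g'\},
\]
with new vertices $x$ and $x'$. This gives a triangulation $\mathcal T_\ell$ of $\rho$ whose new vertices all lie in the relative interior.

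There is a concave function $\phi_\ell$ on the cone over $\rho$, vanishing on its boundary, whose domains of linearity are the cones over the simplices of $\mathcal T_\ell$. It is obtained by raising each new vertex by a sufficiently small amount as it is introduced. We raise $x$ and $x'$ equally, so that $\mathcal T_\ell$ and $\phi_\ell$ are unchanged when $g$ and $g'$ are swapped.

Let $F_\ell$ be the simplicial sphere made of $\mathcal T_\ell$ and the cone over $\partial\rho$ from one more vertex $z_1$. Its \textbf{marked face} is $\{z_1,\dots,z_m\}$.

\begin{lem}\label{Marked}
If $F_\ell$ and $F_{\ell'}$ are isomorphic, then $\ell=\ell'$, and every isomorphism preserves the marked face.
\end{lem}

\begin{proof}
There are $N+4$ vertices, and this determines $\ell$. The vertices $g$ and $g'$ have degree $N+2>2m+2$, and all others have degree at most $2m+2$. The common neighbors of $g$ and $g'$ are the $z_i$. Among these, $z_1$ has degree $m+1$, while the rest have degree at least $m+2$. The marked face consists of $z_1$ and its neighbors other than $g$ and $g'$.
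\end{proof}

\textbf{The blocks.}
To a type $(\ell_1,\dots,\ell_k)$ we associate a $2k$-gon with edges labeled $\ell_1,0,\ell_2,0,\dots,\ell_k,0$. We also use a triangle with edges labeled $0,0,0$, called the \textbf{filler}. Let $\sigma$ be any convex realization of one of these labeled polygons, lying in a plane of $\R^3$ that misses the origin. Let $g_1,g_2,\dots$ be its vertices.

Write $\R^{d+1}=\R^m\oplus\R^3$, let $e_1,\dots,e_m$ be a basis of $\R^m$, and put $e_0=\sum g_j-(e_1+\dots+e_m)$. The vectors $e_0,\dots,e_m,g_1,g_2,\dots$ span a pointed cone $J$, which is the free sum of an $m$-simplex and the polygon $\sigma$. Each facet of $J$ is a simplex, spanned by an edge of $\sigma$ and all but one of the $e_i$. The face $G=\cone(e_1,\dots,e_m)$ has dimension $d-3$ as a polytope, and we call it the \textbf{site}. The facets containing it correspond to the edges of $\sigma$.

Let $gg'$ be an edge of $\sigma$ with label $\ell\geq1$. Put $z_i=e_i$ for $i\leq m$, so that $\rho$ becomes the ridge of $J$ between the facets $\cone(e_1,\rho)$ and $A=\cone(e_0,\rho)$. For each new vertex $z$ of $\mathcal T_\ell$, add the generator $z-\delta\phi_\ell(z)e_1$. Do this for all such edges, and call the resulting cone the \textbf{block} $Z(\sigma)$. Adding vertices within the hyperplane of a facet in this way is a form of the pseudo-stacking of Paffenholz and Werner \cite{PW}.

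When $\delta>0$ is small, the effect on $J$ is as follows. The facet $\cone(e_1,\rho)$ grows, within its hyperplane, into a facet with boundary complex $F_\ell$ and marked face $G$. The facet $A$ is replaced by the joins of $e_0$ with the simplices of $\mathcal T_\ell$, and the other facets are unchanged.

To check this, note that the added generators are close to the relative interior of $\rho$. So they strictly satisfy the inequality of each facet of $J$ that does not contain $\rho$. The hyperplane through $e_0$ and a lifted simplex of $\mathcal T_\ell$ is close to that of $A$, so generators away from $A$ are strictly beneath it. The remaining generators not on that simplex are strictly beneath it by the concavity of $\phi_\ell$. The facets we have listed form a sphere, so there are no others.

The block lies in $\R^m\oplus\cone(\sigma)$. Its part over an edge $gg'$ depends only on $g$, $g'$, the label and $\delta$. Its part over a vertex $g$ is $\cone(G,g)$, and its part over $0$ is $G$.

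\medskip
\textbf{The polytope.}
Take one block for each type in $\K$, and one for the filler. Choose a simplicial $d$-polytope with a vertex $u_0$ of degree $d$ and with one chosen facet for each block. We require these facets to be disjoint from each other, from $u_0$, and from the neighbors of $u_0$. A long stacked polytope will do. Attach each block to its facet by a connected sum, using the facet of the block spanned by $e_0,\dots,e_{m-1}$ and a fixed edge of its polygon. We call the result $P(\K)$, and we call $u_0$ its \textbf{port}.

Once the combinatorial choices are fixed, the face lattice of $P(\K)$ does not depend on the shapes of the polygons, and it can be computed from $\K$. We record three properties.
\begin{itemize}
\item[(a)] Every facet that is not a simplex is some $F_\ell$, and its marked face is a site.
\item[(b)] A facet containing a site has all of its vertices in the block of that site. Different blocks have no vertices in common.
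\item[(c)] The port lies in exactly $d$ facets. They are simplices, and they have no vertex in any block.
\end{itemize}

\begin{thm}\label{Obstruction}
Let $\K$ be a nonempty kit. Suppose that there is a tiling by polytopes equivalent to $P(\K)$, and that some tile meets at most $n$ others. Then there is a $\K$-graph with at most $n+1$ vertices.
\end{thm}

\begin{proof}
Fix an equivalence of each tile with $P(\K)$. Let $G$ be a site of the given tile that belongs to a type of $\K$. The tiles containing $G$ divide a small $2$-sphere linking $G$ into convex polygons. We form a graph with a vertex in each polygon whose tile has $G$ as a site belonging to a type of $\K$.

Let $T$ be such a tile, and let $F$ be a facet of $T$ which contains $G$ and has label $\ell\geq1$. It is a facet of exactly one other tile $T'$. By (a) and Lemma \ref{Marked}, $G$ is also a site of $T'$, and $F$ has label $\ell$ there too. So $T'$ also has a vertex, and we join the two vertices by an edge with label $\ell$ that crosses $F$.

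Two convex tiles share at most one facet, so there are no multiple edges. The labels around each vertex form a type of $\K$. Thus any component is a $\K$-graph.
\end{proof}

\section{Forming tilings from labeled graphs}

We now show that one labeled triangulation is enough to tile all of space. The following lemma lets us glue convex tiles onto a fan while checking only local conditions. If $G$ is a face of a polytope $T$, the \textbf{wedge} $W(T)$ at $G$ is the set defined by the inequalities of the facets containing $G$.

\begin{lem}\label{Glue}
Let $B$ be a star-shaped patch, let $G$ be a face in its boundary, and let $\mathcal O$ be the set of tiles of $B$ containing $G$. Let $\mathcal N$ be a finite set of new $d$-polytopes having $G$ as a face. Suppose that:
\begin{enumerate}
\item the wedges at $G$ of the members of $\mathcal O\cup\mathcal N$ are distinct, meet face-to-face and cover $\R^d$, and $T\cap W(T')=T'\cap W(T)$ for any two members;
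\item every facet of a member of $\mathcal N$ that does not contain $G$ is outer.
\end{enumerate}
Then $B\cup\mathcal N$ is a star-shaped patch in which no facet containing $G$ is exposed. A new tile meets $|B|$ only in the faces that it shares with members of $\mathcal O$, and these faces contain $G$.
\end{lem}

\begin{proof}
By (1), any two members of $\mathcal O\cup\mathcal N$ meet in the common face $T\cap W(T')$, which contains $G$. Also, each facet containing $G$ lies in two members. The segment from a relative interior point of $G$ to $O$ begins in a member of $\mathcal O$, so $O$ lies in an old wedge.

Let $x$ be a point of a new tile. Travel from $x$ towards $O$, and let $y$ be the first point reached that lies in an old wedge, say $W(T_0)$. We claim that the new tiles cover $[x,y]$. Suppose that $z\in[x,y)$ lies in a new tile. A short continuation of the segment lies in a single wedge $W(T_1)$, which is new, and $z\in T_1$ by (1). Both $z$ and $O$ satisfy the other inequalities of $T_1$, by (2). So the continuation lies in $T_1$. Since the union of the new tiles is closed, the claim follows.

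Thus $y$ lies in a common face $E$ of $T_0$ and a new tile. This face is in the boundary of $|B|$. Otherwise the old tiles containing $E$, which all belong to $\mathcal O$, would cover a neighborhood of a point in a new wedge. By Lemma \ref{Ray}, either $x=y$ or $x\notin|B|$. This proves the last assertion.

It follows that a new tile and any old tile meet in a union of common faces. This union is convex, so it is a single common face. Finally, every new exposed facet is outer by (2).
\end{proof}

\begin{thm}\label{Layers}
Let $H$ be a labeled triangulation of $S^2$, and let $\K$ be the set of types that occur at its vertices. Then $P(\K)$ is a prototile. The tiles can be taken to be projective copies of finitely many polytopes.
\end{thm}

\begin{proof}
Take a simple $3$-polytope dual to $H$, and cut off each of its vertices slightly. Call the result $\Lambda$, and place it in $\R^3$ with the origin in its interior. The old edges inherit labels from $H$, and we give the new edges the label $0$. Then every face of $\Lambda$ is either a filler or the polygon of a type in $\K$, and all of these kinds occur. Choose one face of each kind, and call it \textbf{standard}. Choose one $\delta$ that is small enough for all faces of $\Lambda$.

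For each face $\sigma$ of $\Lambda$, let $P_\sigma$ be a realization of $P(\K)$ that uses $\sigma$ for the block of its kind, and standard polygons for the other blocks. We choose coordinates in which the block $Z(\sigma)$ has not been moved. Then $P_\sigma\subset\R^m\oplus\cone(\sigma)$. Moreover, $P_\sigma$ and $P_{\sigma'}$ have the same part over $\cone(\sigma\cap\sigma')$, where $\cone(\emptyset)=0$. All of our tiles will be projective copies of the $P_\sigma$.

Call a site $G$ of a tile \textbf{fresh} if it lies in no other tile of the patch, and if its block was made from a standard polygon. We will maintain the following condition:
\begin{quote}
$(*)$ The patch is star-shaped and narrow, and every exposed facet that is not a simplex contains a fresh site of its tile.
\end{quote}

Let $P_0$ be the realization in which every polygon is standard, and let $w_1,\dots,w_d$ be the neighbors of its port. The vectors $u_0,w_1,\dots,w_d$ form a basis of $\R^{d+1}$. By (c), every other vertex of $P_0$ has positive coefficients on all of the $w_j$.

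To begin, divide $\R^d$ face-to-face into simplicial cones of angular diameter less than $\pi/3$. For the cone spanned by $x_1,\dots,x_d$, take the copy of $P_0$ given by $u_0\mapsto\epsilon\hat O$ and $w_j\mapsto\hat x_j$, with $\epsilon>0$ small. This copy lies in its cone, and it meets the boundary of the cone only in the $d$ simplices at its port. So these copies form a patch satisfying $(*)$.

Now let $B$ be a patch satisfying $(*)$, and let $R>0$ be given. We describe two ways of gluing tiles onto a fan. Each adds only vertices of norm greater than $R$.

\medskip
\textbf{Case I: Replacing the fan at a fresh site.}

Let $G$ be a fresh site of a tile $T_0$, made from the standard polygon $\sigma_0$. There is a linear isomorphism $\Phi$ that carries the site of $Z(\sigma_0)$, and the facets containing it, onto $G$ and the facets of $T_0$ containing $G$. These facets are exposed, and hence outer. So the $\R^3$-component $\nu$ of $\Phi^{-1}(\hat O)$ is interior to $\cone(\sigma_0)$.

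Let $l_\sigma$ be the linear function on $\R^3$ that equals $1$ on the face $\sigma$. Put $\psi_\sigma=l_\sigma-l_{\sigma_0}$, and extend it by zero on $\R^m$. Since $\Lambda$ is convex, $\psi_\sigma\geq0$ on $\cone(\sigma)$, with equality exactly on $\cone(\sigma\cap\sigma_0)$. Also, $\eta_\sigma=-\psi_\sigma(\nu)$ is positive for $\sigma\neq\sigma_0$.

Choose $p$ in the relative interior of $G$, and choose $\lambda>1$ so that $b=\lambda p$ has norm greater than $R$. Note that $\hat b=\lambda\hat p-(\lambda-1)\hat O$. For $\sigma\neq\sigma_0$ and large $M$, put
\[
\Phi_\sigma(x)=\Phi(x)+M\psi_\sigma(x)\,\hat b,\qquad T_\sigma=\Phi_\sigma(P_\sigma).
\]
The vertices of $P_\sigma$ on which $\psi_\sigma$ vanishes are sent to vertices of $T_0$, in a face containing $G$. The others have positive last coordinate for large $M$, and as points of $\R^d$ they tend to $b$.

We check the conditions of Lemma \ref{Glue}. Modulo the span of $G$, and in the coordinates given by $\Phi$, the maps $\Phi_\sigma$ together with $\Phi$ form the piecewise linear map
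\[
x\longmapsto x-M(\lambda-1)\psi_\sigma(x)\,\nu\qquad(x\in\cone(\sigma))
\]
of $\R^3$. It preserves each line parallel to $\nu$, and on such a line its slopes are $1$ or $1+M(\lambda-1)\eta_\sigma$. So it is a homeomorphism. Hence the wedges of $T_0$ and the $T_\sigma$ cover space and meet face-to-face. Two of the maps agree over $\cone(\sigma\cap\sigma')$, as do the polytopes to which they are applied. This gives (1).

Next, we compute that
\[
\Phi_\sigma^{-1}(\hat O)=\Phi^{-1}\Big(\hat O+\frac{M\eta_\sigma}{1+M(\lambda-1)\eta_\sigma}\,\hat b\Big)
\ \longrightarrow\ \frac{\lambda}{\lambda-1}\,\Phi^{-1}(\hat p)
\]
as $M\to\infty$. The limit is in the relative interior of the site of $Z(\sigma)$. So it strictly satisfies the inequality of every facet of $P_\sigma$ that does not contain this site. This gives (2) for large $M$.

\medskip
\textbf{Case II: Replacing a fan of simplices at a vertex.}

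Let $u$ be a boundary vertex whose fan consists of simplices. Choose $\lambda>1$ so that $b=\lambda u$ has norm greater than $R$. For each simplex $\tau=\{u,x_1,\dots,x_{d-1}\}$ in the fan, let $T_\tau=\Phi_\tau(P_0)$, where
\[
\Phi_\tau(u_0)=\hat u,\qquad \Phi_\tau(w_j)=\hat x_j\ \ (j<d),\qquad \Phi_\tau(w_d)=M\hat b.
\]
The remaining vertices of $P_0$ have positive coefficient on $w_d$. So their images have positive last coordinate for large $M$, and they tend to $b$.

By Lemma \ref{Ray}, the tiles of $B$ and the sets $\tau^+=\{sx: x\in\tau,\ s\geq1\}$, where $\tau$ runs over all exposed facets, cover $\R^d$ and meet face-to-face. The tile $T_\tau$ has the same wedge at $u$ as $\tau^+$. Its proper faces at $u$ are those of the simplex spanned by $\tau$ and $b$. This gives condition (1) of Lemma \ref{Glue}. Condition (2) holds for large $M$, because
\[
\Phi_\tau^{-1}(\hat O)=\frac{\lambda u_0-w_d/M}{\lambda-1}
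\]
tends to a positive multiple of $u_0$.

\medskip
\textbf{End of cases.}

In both cases the enlarged patch is star-shaped, and $G$ or $u$ is no longer on the boundary. As $M\to\infty$, each new tile converges to the convex hull of $b$ and a face of an old exposed facet. This hull lies in the cone from $O$ over that facet, and it misses $O$. So the patch stays narrow for large $M$.

A new tile meets other tiles only in facets that contain $G$ or $u$. By (b) and (c), its sites other than $G$ are therefore fresh, and their blocks consist entirely of new vertices. By (a), each of its exposed facets that is not a simplex contains one of these sites.

A site that was fresh before the step stays fresh unless it shares a facet with $G$ or $u$. In Case I, this can happen only to $G$ itself, by (b). So Case I preserves $(*)$. Case II preserves $(*)$ provided that $u$ is not in the block of a fresh site.

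We can now add a whole layer. Call the vertices of $B$ \textbf{old}. First apply Case I, one at a time, to each fresh site of $B$. After this, no block of a fresh site contains an old vertex. By $(*)$, the fan at each old boundary vertex consists of simplices. We apply Case II to the old boundary vertices one at a time, and these properties persist at each step.

The resulting patch satisfies $(*)$, and all of its boundary vertices have norm greater than $R$. Since it is narrow, the vertices of an exposed facet all have inner product greater than $R/2$ with the unit vector towards any one of them. So the patch contains the ball of radius $R/2$ about $O$ in its interior.

We repeat this for $R=1,2,3,\dots$. The union of the patches covers $\R^d$ and is face-to-face. It is locally finite, because later tiles do not enter the interior of an earlier patch.
\end{proof}

We can now put the pieces together.

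\begin{thm}\label{Main}
For each $d\geq4$, there is no algorithm that decides, given the face lattice of a convex $d$-polytope, whether that polytope is a prototile.
\end{thm}

\begin{proof}
Given a Turing machine, compute the kit $\K$ of Theorem \ref{Graphs}. Then compute the finitely many polytopes $P(\K')$, where $\K'$ runs over the nonempty subsets of $\K$.

If the machine halts, let $\K'$ be the set of types occurring in the triangulation of Theorem \ref{Graphs}. Then $P(\K')$ is a prototile by Theorem \ref{Layers}. If the machine does not halt, there is no $\K'$-graph for any $\K'$, so none of these polytopes is a prototile, by Theorem \ref{Obstruction}. An algorithm for recognizing prototiles would therefore solve the halting problem.
\end{proof}

The same polytopes show that even the first layer of a tiling can be forced to be enormous.

\begin{cor}
Fix $d\geq4$. There is no computable function $\beta$ such that every $d$-dimensional prototile with $n$ vertices has a tiling in which some tile meets at most $\beta(n)$ others.
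\end{cor}

\begin{proof}
Suppose that $\beta$ exists. By Theorem \ref{Obstruction} and the preceding proof, a machine halts if and only if there is a $\K$-graph whose number of vertices is below a bound computable from $\K$. This can be checked by a finite search.
\end{proof}

We close with two limits of the method. First, halting corresponds here to the existence of a tiling, which is the reverse of Berger's reduction. So Theorem \ref{Main} does not produce a combinatorially aperiodic prototile, whose existence is another question in \cite{Survey}. Second, when $d=3$ a site would be a vertex and its facets would be polygons. A polygon has no combinatorially distinguished vertex, so Lemma \ref{Marked} has no analogue. We do not know whether Danzer's problem is decidable in dimension three.

\begin{thebibliography}{99}

\bibitem{Berger} R. Berger, \emph{The undecidability of the domino problem}, Mem. Amer. Math. Soc. 66 (1966).

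\bibitem{DGS} L. Danzer, B. Gr\"unbaum and G. C. Shephard, \emph{Does every type of polyhedron tile three-space?}, Structural Topology 8 (1983), 3--14.

\bibitem{GT} R. Greenfeld and T. Tao, \emph{Undecidability of translational monotilings}, arXiv:2309.09504.

\bibitem{GMS} B. Gr\"unbaum, P. Mani-Levitska and G. C. Shephard, \emph{Tiling three-dimensional space with polyhedral tiles of a given isomorphism type}, J. London Math. Soc. (2) 29 (1984), 181--191.

\bibitem{Kalai} G. Kalai, \emph{On low-dimensional faces that high-dimensional polytopes must have}, Combinatorica 10 (1990), 271--280.

\bibitem{PW} A. Paffenholz and A. Werner, \emph{Constructions for 4-polytopes and the cone of flag vectors}, Algebraic and Geometric Combinatorics, Contemp. Math. 423, Amer. Math. Soc., 2006.

\bibitem{RG} J. Richter-Gebert, \emph{Realization Spaces of Polytopes}, Lecture Notes in Math. 1643, Springer, 1996.

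\bibitem{Rushton} B. Rushton, \emph{Creating subdivision rules from polyhedra with identifications}, arXiv:1201.5176.

\bibitem{Three} E. Schulte, \emph{Tiling three-space by combinatorially equivalent convex polytopes}, Proc. London Math. Soc. (3) 49 (1984), 128--140.

\bibitem{Nontiles} E. Schulte, \emph{Nontiles and nonfacets for the Euclidean space, spherical complexes and convex polytopes}, J. Reine Angew. Math. 352 (1984), 161--183.

\bibitem{Survey} E. Schulte, \emph{Combinatorial space tiling}, arXiv:1005.3836.

\bibitem{Wang} H. Wang, \emph{Dominoes and the AEA case of the decision problem}, Proc. Sympos. Math. Theory of Automata, Polytechnic Press, 1963, 23--55.

\bibitem{Ziegler} G. M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Math. 152, Springer, 1995.

\end{thebibliography}

\end{document}
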